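\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\Can}{\mathbf K}
\newcommand{\red}{\mathrm{red}}
\newcommand{\se}{\subseteq}

\title[Actions induced from a free group]{Non-supramenable groups and actions induced from a free group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{43A07, 46L55, 46L35, 20F65}
\keywords{Supramenable groups, coarse embeddings, purely infinite actions}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Kellerhals, Monod and R\o rdam which characterise supramenable groups and which provide every other countable group with a free minimal purely infinite action on the non-compact Cantor set. A first moment estimate places a coarse copy of a free group inside the given group, and the action is induced from that copy. The same action is amenable, which also reproves a theorem of Elek.
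\end{abstract}

\maketitle

\section{Introduction}

Given a subset $A$ of a group $\Gamma$, one may ask with von Neumann~\cite{vN} for a left-invariant finitely additive measure $\mu$, defined on all subsets of $\Gamma$ and with values in $[0,\infty]$, such that $\mu(A)=1$. The group is \emph{amenable} if this is possible for $A=\Gamma$. It is \emph{supramenable}, in the terminology of Rosenblatt~\cite{Ros}, if this is possible for every non-empty $A$.

Kellerhals, Monod and R\o rdam~\cite{KMR} found the dynamical meaning of the second property, and showed that its failure produces purely infinite $C^*$-algebras. Our purpose is to give simpler proofs of their two main results. Here is the first.

\begin{theorem}[{\cite[Theorem 1.1]{KMR}}]\label{thm:equiv}
For an arbitrary group $\Gamma$, each of the following statements implies the others.
\begin{enumerate}
\item The group $\Gamma$ is supramenable.
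\item Every non-empty locally compact Hausdorff space on which $\Gamma$ acts co-compactly carries a non-zero invariant Radon measure.
\item No non-zero projection of $\ell^\infty(\Gamma)\rtimes_\red\Gamma$ is properly infinite.
\item No Lipschitz map from the free group $\F_2$ into $\Gamma$ is injective.
\end{enumerate}
\end{theorem}

The second result concerns the non-compact Cantor set $\Can^*$. Up to homeomorphism, this is the only second countable, totally disconnected, locally compact Hausdorff space which is not compact and has no isolated point. An action is \emph{purely infinite} if all compact-open sets are paradoxical (see Section~\ref{sec:measures}). A \emph{Kirchberg algebra} is a separable nuclear $C^*$-algebra that is simple and purely infinite.

\begin{theorem}[{\cite[Theorem 1.2]{KMR}}]\label{thm:action}
A countable group $\Gamma$ fails to be supramenable exactly when it has a free, minimal, purely infinite action on $\Can^*$. For every action of this kind, $C_0(\Can^*)\rtimes_\red\Gamma$ is stable, simple and purely infinite. If in addition $\Gamma$ is amenable, this algebra is a stable Kirchberg algebra satisfying the UCT.
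\end{theorem}

The action in~\cite{KMR} is obtained from an open invariant subset of $\beta\Gamma$. One passes to a second countable factor, constructed by an infinite induction so as to retain paradoxical decompositions, and then to a minimal subset. Non-compactness is proved separately for amenable and for non-amenable groups. The latter case needs a notion of small subset, together with the theorem of Benjamini and Schramm~\cite{BS} on trees in non-amenable graphs. Elek~\cite{Elek} later gave another construction for non-amenable groups. It also starts from~\cite{BS}, and it makes the compact-open sets paradoxical one after another in an infinite tower of extensions.

We use neither $\beta\Gamma$ nor~\cite{BS}, and we need no tower and no case distinction. The argument has three steps.
\begin{itemize}
\item A randomly chosen tree in a paradoxical set gives a coarse embedding of $\F_2$ into $\Gamma$ (Proposition~\ref{prop:tree}).
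\item Every minimal totally disconnected extension of the boundary action of $\F_2$ is purely infinite (Lemma~\ref{lem:boundary}).
\item One such extension can be induced to $\Gamma$, much as if $\F_2$ were a subgroup (Proposition~\ref{prop:induce}).
\end{itemize}
Beyond elementary facts, the only input to this construction is Tarski's theorem. It also yields the implications (ii)$\Rightarrow$(i) and (iv)$\Rightarrow$(i) of Theorem~\ref{thm:equiv}. The implication (i)$\Rightarrow$(iii) is derived in~\cite{KMR} from exactness, Sierakowski's theorem on ideals in crossed products~\cite{Sie} and the Pedersen ideal. We replace these by one operator inequality (Section~\ref{sec:Roe}).

Because our action comes from the boundary of a free group, it has a further property.

\begin{theorem}\label{thm:amenable}
For every countable non-supramenable group, the action in Theorem~\ref{thm:action} can be taken to be amenable. Its crossed product is then a stable Kirchberg algebra satisfying the UCT.
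\end{theorem}

This was proved in \cite[Theorem 1.3(iii)]{KMR} for groups with an exact non-supramenable subgroup. The general case was asked there and settled by Elek~\cite{Elek}. Theorems~\ref{thm:equiv} and~\ref{thm:action} do not depend on it. Parts (i) and (ii) of \cite[Theorem 1.3]{KMR} are not about supramenability, and we do not treat them.

\section{Invariant measures and paradoxical sets}\label{sec:measures}

This section fixes our terminology and contains the easy half of the relation between supramenability and Radon measures.

Let $B$ and $C$ be subsets of a $\Gamma$-set. A \emph{piecewise translation} $B\to C$ is an injective map for which $B$ splits into finitely many pieces, each moved by a single element of $\Gamma$. We use this for arbitrary subsets of $\Gamma$, and for compact-open subsets of a $\Gamma$-space. In the second setting the pieces must be compact-open. In both settings piecewise translations can be composed.

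Call $B$ \emph{paradoxical} if there are two piecewise translations $B\to B$ with disjoint images. For compact-open sets this agrees with the notion in \cite[Section 4]{KMR}. Tarski's theorem \cite[Chapter 9]{Wag} states that $A\se\Gamma$ has measure $1$ for some invariant finitely additive measure on $\Gamma$ if and only if $A$ is not paradoxical.

For such a measure $\mu$ and a bounded function $\varphi\ge0$ on $\Gamma$, put
\[
I_\mu(\varphi)=\sup_{\psi}\ \sum_{c>0}c\,\mu(\psi^{-1}(c))\in[0,\infty],
\]
where $\psi$ runs over the functions $0\le\psi\le\varphi$ with finitely many values. Then $I_\mu$ is monotone, homogeneous and invariant. Moreover,
\begin{equation}\label{eq:cont}
I_\mu(\varphi_n)\to I_\mu(\varphi)\quad\text{if } 0\le\varphi_n\le\varphi \text{ and } \varphi_n\to\varphi \text{ uniformly},
\end{equation}
because for each $\psi$ as above and each $\varepsilon>0$ we eventually have $(1-\varepsilon)\psi\le\varphi_n$. As $I_\mu$ is additive on functions with finitely many values, \eqref{eq:cont} shows that it is additive.

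The next proof is essentially that of \cite[Lemma 2.2]{KMR}.

\begin{proposition}\label{prop:Radon}
If a supramenable group $\Gamma$ acts co-compactly on a non-empty locally compact Hausdorff space $X$, then some non-zero Radon measure on $X$ is invariant.
\end{proposition}

\begin{proof}
Choose a relatively compact open set $U$ whose translates cover $X$, and a point $x\in U$. Let $\mu$ be an invariant measure giving mass $1$ to $A=\{t\in\Gamma: t.x\in U\}$. For $0\le\varphi\in C_c(X)$, the function $t\mapsto\varphi(t.x)$ vanishes outside finitely many translates of $A$, so its image under $I_\mu$ is finite. This defines a positive invariant functional on $C_c(X)$, whose value is at least $1$ when $\varphi\ge1_U$. Apply the Riesz representation theorem.
\end{proof}

\begin{remark}\label{rem:nomeasure}
Minimal actions are co-compact. On the other hand, a purely infinite action on a totally disconnected locally compact Hausdorff space preserves no non-zero Radon measure $\kappa$. Indeed, $2\kappa(K)\le\kappa(K)<\infty$ for each compact-open set $K$, and every compact set is contained in such a $K$.
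\end{remark}

\section{Free groups in non-supramenable groups}\label{sec:tree}

We now come to the main step. To a map $f\colon\F_2\to\Gamma$ associate the sets
\[
D_\lambda=\{f(\lambda u)f(u)^{-1}: u\in\F_2\},\qquad\lambda\in\F_2 .
\]
The map is \emph{Lipschitz} if every $D_\lambda$ is finite. It is a \emph{coarse embedding} if, in addition, each element of $\Gamma$ lies in only finitely many $D_\lambda$. (Such maps are called quasi-isometric embeddings in~\cite{KMR}.) It is injective if and only if $e\notin D_\lambda$ for all $\lambda\ne e$.

\begin{proposition}\label{prop:tree}
If $\Gamma$ is not supramenable, then there is an injective coarse embedding $\F_2\to\Gamma$.
\end{proposition}

An injective Lipschitz map is constructed in \cite[Proposition 3.4]{KMR}. For non-amenable groups the proposition follows from~\cite{BS}, and Li and Willett~\cite{LW} describe supramenability of metric spaces in terms of such embeddings. The point here is the proof, which is a conditioning argument in the spirit of the Lov\'asz local lemma.

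By Tarski's theorem, $\Gamma$ has a non-empty paradoxical subset $A$. Taking ninefold compositions of the two given maps, we obtain $N=2^9$ piecewise translations $\sigma_1,\dots,\sigma_N\colon A\to A$ with disjoint images. Call the points $\sigma_i(a)$ the \emph{children} of $a$. Each point of $A$ has exactly $N$ children and at most one parent.

Let $S\se\Gamma$ be a finite symmetric set with $\sigma_i(a)\in Sa$ for all $i$ and $a$. Choose finite symmetric sets $e\in F_1\se F_2\se\cdots$ with $|F_n|\le2^n$ whose union contains the countable group $\langle S\rangle$.

Let $T$ be the rooted tree in which every vertex has four children. Denote its root by $o$ and its metric by $d$, and put $|v|=d(o,v)$ and $T_h=\{v:|v|\le h\}$. A map $f$ from $T_h$ or $T$ to $A$ is \emph{good} if it sends the children of each vertex $v$ to children of $f(v)$, and
\begin{equation}\label{eq:good}
f(v)\notin F_{d(u,v)}\,f(u)\quad\text{whenever }u\ne v .
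\end{equation}
This condition is symmetric in $u$ and $v$.

\begin{lemma}\label{lem:random}
For all $h\ge0$ and $a\in A$ there is a probability measure $\Prb_{h,a}$ on the finite set of good maps $f\colon T_h\to A$ with $f(o)=a$ such that
\[
\Prb_{h,a}\big(f(v)=b\big)\le(2/N)^{|v|}\qquad\text{for all } v\in T_h,\ b\in A .
\]
\end{lemma}

\begin{proof}
We use induction on $h$, the case $h=0$ being trivial. The tree $T_{h+1}$ consists of $o$ and four copies of $T_h$. Put $f(o)=a$. Independently for each copy, pick a child $a'$ of $a$ uniformly at random, and define $f$ on that copy according to $\Prb_{h,a'}$.

Let $|v|=n\ge1$. Since parents are unique, the equation $f(v)=b$ is possible for at most one choice of $a'$ in the copy containing $v$. Hence
\begin{equation}\label{eq:half}
\Prb\big(f(v)=b\big)\le\tfrac1N\,(2/N)^{n-1}=\tfrac12\,(2/N)^n .
\end{equation}

Condition~\eqref{eq:good} can fail only for a pair $u\ne v$ that does not lie in a single copy. Say $|u|\le|v|=n$. Then $f(u)$ and $f(v)$ are independent, and $|F_{d(u,v)}|\le|F_{2n}|\le4^n$. By~\eqref{eq:half}, the condition fails for this pair with probability at most $\frac12(8/N)^n$. For each $n$ there are at most $4^n\cdot2\cdot4^n$ pairs. So the probability that $f$ is not good is at most
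\[
\sum_{n\ge1}(128/N)^n=\tfrac13 .
\]
Let $\Prb_{h+1,a}$ be the law of $f$ conditioned on being good. Conditioning multiplies probabilities by at most $3/2$, so~\eqref{eq:half} gives the required bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tree}]
Fix $a\in A$. The lemma provides good maps $f_h\colon T_h\to A$ with $f_h(o)=a$. Since $f_h(v)$ lies in the finite set $S^{|v|}a$, a subsequence converges pointwise to a good map $f\colon T\to A$.

The Cayley graph of $\F_2$ for left multiplication is a subtree of $T$, in which $d(u,\lambda u)$ is the word length $|\lambda|$. The restriction of $f$ to this subtree satisfies
\[
D_\lambda\se S^{|\lambda|}\setminus F_{|\lambda|}\qquad(\lambda\ne e).
\]
It is therefore an injective coarse embedding.
\end{proof}

\begin{remark}
If $\Gamma$ is finitely generated, one may take for $F_n$ the ball of radius $cn$, with $c>0$ small. The embedding is then bi-Lipschitz.
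\end{remark}

\section{Purely infinite actions and their crossed products}\label{sec:pi}

We first describe the purely infinite actions that will be induced, and then deal with the $C^*$-algebraic assertions of Theorem~\ref{thm:action}.

Let $\Lambda$ be the free group on $\alpha$ and $\beta$, and let $\partial\Lambda$ be its space of infinite reduced words. The following lemma is an elementary instance of the use of paradoxical towers in~\cite{GGKN}.

\begin{lemma}\label{lem:boundary}
Let $Y$ be a minimal, totally disconnected, compact Hausdorff $\Lambda$-space with a continuous equivariant map $\pi\colon Y\to\partial\Lambda$. Then the action on $Y$ is purely infinite.
\end{lemma}

\begin{proof}
For a reduced word $w$, let $Y_w$ be the clopen set of all $y$ such that $\pi(y)$ begins with $w$. If $v$ is a positive word, there is a piecewise translation $Y\to Y_v$: move $Y\setminus Y_{\alpha^{-1}}$ by $v\alpha$, and move $Y_{\alpha^{-1}}$ by $v\beta$.

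Let $U\se Y$ be non-empty and clopen. By minimality, $Y=\bigcup_{\lambda\in E}\lambda^{-1}U$ for a finite set $E\se\Lambda$. Take an infinite positive word which is not eventually periodic. Its stabiliser in $\Lambda$ is trivial, so for a long enough initial segment $w$ the sets $\lambda Y_w$, $\lambda\in E$, are pairwise disjoint. Split $Y_w$ into clopen pieces $V_\lambda\se\lambda^{-1}U$ and move $V_\lambda$ by $\lambda$. This is a piecewise translation $Y_w\to U$.

Since $Y_{w\alpha}$ and $Y_{w\beta}$ are disjoint subsets of $Y_w$, the compositions
\[
U\se Y\to Y_{w\alpha}\to U\qquad\text{and}\qquad U\se Y\to Y_{w\beta}\to U
\]
have disjoint images.
\end{proof}

In a reduced crossed product we write $u_t$ for the canonical unitaries and $\E$ for the faithful conditional expectation onto the coefficient algebra. A piecewise translation $\sigma$ of $B$ that moves the pieces $B_j$ by $t_j$ gives a partial isometry $\sum_ju_{t_j}1_{B_j}$ from $1_B$ to $1_{\sigma(B)}$. Hence if $B$ is paradoxical, then $1_B$ is \emph{properly infinite}: it dominates two orthogonal projections equivalent to itself.

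An action of a countable group $\Gamma$ on a locally compact space $X$ is \emph{amenable} if there are continuous maps $m_n\colon X\to\mathrm{Prob}(\Gamma)$ such that, for each $t\in\Gamma$,
\[
\|m_n(t.x)-t.m_n(x)\|_1\to0\quad\text{uniformly on compact subsets of }X .
\]
Every action of an amenable group is amenable. We need two general results on $C^*$-algebras.
\begin{itemize}
\item A separable, simple, purely infinite $C^*$-algebra without unit is stable (Zhang~\cite{Zha}).
\item For an amenable action of a countable group on a second countable locally compact Hausdorff space, the reduced crossed product is nuclear (Anantharaman-Delaroche~\cite{AD}) and satisfies the UCT (Tu~\cite{Tu}).
\end{itemize}
The rest is a standard argument of Laca and Spielberg~\cite{LS}, which we include.

\begin{proposition}\label{prop:Cstar}
If a countable group $\Gamma$ acts on $\Can^*$ and the action is free, minimal and purely infinite, then $C_0(\Can^*)\rtimes_\red\Gamma$ is simple, purely infinite and stable. If the action is also amenable, it is a Kirchberg algebra satisfying the UCT.
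\end{proposition}

\begin{proof}
Let $a\ne0$ be positive, scaled so that $\|\E(a)\|=1$. Choose a finite sum $b=\sum_{t\in F}b_tu_t$ with $\|a-b\|<\frac14$. By freeness there is a non-empty compact-open set $U$ on which $\E(a)\ge\frac34$ and which is disjoint from $t.U$ for $t\in F\setminus\{e\}$. Then $1_Ub1_U=\E(b)1_U$, whence $1_Ua1_U\ge\frac141_U$. Thus $z^*az=1_U$ for some $z$.

By minimality, $1_U$ generates the whole algebra as a closed ideal, and so does $a$. The hereditary subalgebra generated by $a$ contains the projection $a^{1/2}zz^*a^{1/2}$, which is equivalent to $1_U$ and hence infinite. So the algebra is simple and purely infinite. It is separable, and it has no unit because $\Can^*$ is not compact. The two quoted results complete the proof.
\end{proof}

\section{Projections in the Roe algebra}\label{sec:Roe}

We regard the Roe algebra $\ell^\infty(\Gamma)\rtimes_\red\Gamma$ as an algebra of operators on $\ell^2(\Gamma)$, see \cite[Proposition 5.1.3]{BO}. Then $\E(x)$ is the diagonal of $x$.

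As in~\cite{RS}, an invariant finitely additive measure $\mu$ on $\Gamma$ gives a trace $\tau=I_\mu\circ\E$ on the positive cone, with values in $[0,\infty]$. To check the trace identity, put $x_t=\E(xu_t^*)$. Then
\[
\E(xx^*)=\sum_t|x_t|^2\qquad\text{and}\qquad\E(x^*x)=\sum_tt^{-1}.|x_t|^2 .
\]
Both series converge uniformly, since their tails outside a finite set $F$ are bounded by $\|x-x'\|^2$ for any $x'=\sum_{t\in F}x'_tu_t$. By~\eqref{eq:cont} and invariance, $\tau(xx^*)=\tau(x^*x)$.

\begin{proposition}\label{prop:Roe}
If $\Gamma$ is supramenable, then no non-zero projection $p$ in its Roe algebra is properly infinite.
\end{proposition}

\begin{proof}
For a non-empty finite set $Q\se\Gamma$, consider the unital completely positive map
\[
\Phi_Q(x)=\frac1{|Q|}\sum_{g\in\Gamma}1_{Qg}\,x\,1_{Qg}.
\]
For $\varphi\in\ell^\infty(\Gamma)$, it multiplies $\varphi u_t$ by $|Q\cap tQ|/|Q|$. As $\Gamma$ is amenable, a suitable F\o lner set $Q$ satisfies $\|\Phi_Q(p)-p\|\le\frac14$. Put $n=|Q|$.

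By the Cauchy--Schwarz inequality, a positive $n\times n$ matrix is at most $n$ times its diagonal. Applying this to each summand gives $\Phi_Q(p)\le n\,\E(p)$. With $A=\{t\in\Gamma:\E(p)(t)\ge\frac1{4n}\}$ we obtain
\[
p\le\tfrac14+n\,\E(p)\le\tfrac12+n\,1_A,\qquad\text{hence}\qquad p\le2n\,p1_Ap .
\]
In particular $A\ne\emptyset$. Choose $\mu$ with $\mu(A)=1$, and let $\tau$ be the associated trace. Then
\[
\tfrac1{4n}\le\tau(p)\le2n\,\tau(p1_Ap)=2n\,\tau(1_Ap1_A)\le2n .
\]
But a properly infinite projection would satisfy $2\tau(p)\le\tau(p)$.
\end{proof}

\section{Inducing an action along a coarse embedding}\label{sec:induce}

Here we construct the action and prove Theorems~\ref{thm:equiv} and~\ref{thm:action}. Replacing one embedding by a compact space of embeddings is the idea behind Gromov's topological couplings~\cite{Gro}; see also Shalom~\cite{Sha} and X.~Li~\cite{Li}. Induction from an actual subgroup appears in \cite[Lemma 7.1]{KMR}, and a subgroup of infinite index in $\F_2$ is also used there, in Lemma~3.7, on the way to non-compactness.

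\begin{proposition}\label{prop:induce}
Every non-supramenable group $\Gamma$ has a free, minimal, purely infinite action on a totally disconnected, locally compact, non-compact Hausdorff space $X$. If $\Gamma$ is countable, then $X\cong\Can^*$.
\end{proposition}

\begin{proof}
Let $f\colon\F_2\to\Gamma$ be as in Proposition~\ref{prop:tree}, with its finite sets $D_\lambda$. Put
\[
\Omega=\{\omega\colon\F_2\to\Gamma\ :\ \omega(e)=e,\ \ \omega(\lambda u)\omega(u)^{-1}\in D_\lambda\text{ for all }\lambda,u\in\F_2\}.
\]
This is a closed subset of $\prod_\lambda D_\lambda$, and it contains $u\mapsto f(u)f(e)^{-1}$. The group $\F_2$ acts on it by $(\lambda\omega)(u)=\omega(u\lambda)\omega(\lambda)^{-1}$.

Fix a subgroup $\Lambda\le\F_2$ of rank two and infinite index, for instance $\langle g,hgh^{-1}\rangle$, where $g,h$ is a basis of $\F_2$. Since $\Lambda$ is residually finite, it acts freely on its profinite completion $\widehat\Lambda$. Let
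\[
Y\se\Omega\times\partial\Lambda\times\widehat\Lambda
\]
be a minimal non-empty closed $\Lambda$-invariant subset. It is compact, metrisable and totally disconnected. The action of $\Lambda$ on $Y$ is free and minimal, and it is purely infinite by Lemma~\ref{lem:boundary}.

Write $\omega_y$ for the first coordinate of $y\in Y$. As $\omega_y(\nu\lambda)=\omega_{\lambda y}(\nu)\,\omega_y(\lambda)$, the formula
\[
\lambda(t,y)=\big(t\,\omega_y(\lambda)^{-1},\lambda y\big)
\]
defines an action of $\Lambda$ on $\Gamma\times Y$. It commutes with the action of $\Gamma$ by left multiplication on the first factor. It is proper, because $\lambda(\{t\}\times Y)$ can meet $\{s\}\times Y$ only if $s^{-1}t\in D_\lambda$. Therefore
\[
X=(\Gamma\times Y)/\Lambda
\]
is a locally compact Hausdorff $\Gamma$-space.

The quotient map is open. It is injective on $\{e\}\times Y$, since $e\notin D_\lambda$ for $\lambda\ne e$. So it identifies $Y$ with a compact-open subset of $X$ whose translates cover $X$. In particular $X$ is totally disconnected. By construction, for $y,y'\in Y$ and $t\in\Gamma$,
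\begin{equation}\label{eq:return}
t.y=y'\iff t=\omega_y(\lambda)\text{ and }y'=\lambda y\text{ for some }\lambda\in\Lambda .
\end{equation}
All the required properties follow from this.

\emph{Freeness and minimality.} Every orbit contains a point $y\in Y$. If $t.y=y$, then $\lambda=e$ in~\eqref{eq:return}, so $t=e$. The orbit of $y$ contains $\Lambda y$, so its closure contains $Y$ and hence equals $X$.

\emph{Pure infiniteness.} The map $y\mapsto\omega_y(\lambda)$ is locally constant. By~\eqref{eq:return}, piecewise translations of $Y$ for $\Lambda$ are therefore piecewise translations for $\Gamma$, and every clopen subset of $Y$ is paradoxical for $\Gamma$. Any compact-open subset of $X$ is a finite disjoint union of translates of such sets, so it is paradoxical too.

\emph{Non-compactness.} Suppose that $X=E.Y$ with $E\se\Gamma$ finite, and fix $y\in Y$. For each $u\in\F_2$ there is $s\in E$ with $(s^{-1}\omega_y(u)).y\in Y$. By~\eqref{eq:return} there is $\lambda\in\Lambda$ with
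\[
s=\omega_y(u)\,\omega_y(\lambda)^{-1}\in D_{u\lambda^{-1}} .
\]
Only finitely many of the sets $D_\nu$ meet $E$. Hence finitely many cosets $\nu\Lambda$ cover $\F_2$, contrary to the choice of $\Lambda$.

Finally, $X$ has no isolated point, since a singleton is not paradoxical. If $\Gamma$ is countable, then $X$ is second countable, and so $X\cong\Can^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Proposition~\ref{prop:Radon} is (i)$\Rightarrow$(ii). The converse follows from Proposition~\ref{prop:induce} and Remark~\ref{rem:nomeasure}. Proposition~\ref{prop:Roe} is (i)$\Rightarrow$(iii), and Proposition~\ref{prop:tree} gives (iv)$\Rightarrow$(i).

For (iii)$\Rightarrow$(iv), suppose that $f\colon\F_2\to\Gamma$ is injective and Lipschitz. If $\sigma$ is a piecewise translation of $\F_2$, then $f\sigma f^{-1}$ is a piecewise translation of $A=f(\F_2)$, because the sets $D_\lambda$ are finite. Since $\F_2$ is paradoxical, so is $A$. Hence $1_A$ is properly infinite.
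\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:action}]
If $\Gamma$ is not supramenable, then Proposition~\ref{prop:induce} provides the action. If it is supramenable, then Proposition~\ref{prop:Radon} and Remark~\ref{rem:nomeasure} exclude such an action. The statements about the crossed product are contained in Proposition~\ref{prop:Cstar}.
\end{proof}

\section{Amenability of the induced action}\label{sec:amenable}

It remains to see that the action just constructed is amenable. We average along rays, as in the classical proof for $\partial\Lambda$ and in~\cite{Elek}.

\begin{proof}[Proof of Theorem~\ref{thm:amenable}]
Keep the notation of Section~\ref{sec:induce}, with $\Gamma$ countable. For $z=(t,y)\in\Gamma\times Y$, put $\theta(z)=t$, and let $w_k(z)\in\Lambda$ be the initial segment of length $k$ of the $\partial\Lambda$-coordinate of $y$. The map
\[
M_n(z)=\frac1n\sum_{k=1}^n\delta_{\theta(w_k(z)^{-1}z)}\in\mathrm{Prob}(\Gamma)
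\]
is locally constant and $\Gamma$-equivariant. If $\lambda$ is a free generator of $\Lambda$ or the inverse of one, then $w_k(\lambda z)=\lambda w_{k\pm1}(z)$, with a sign independent of $k\ge1$. So replacing $z$ by $\lambda z$ only shifts the sum by one term. Writing $\ell$ for the word length in $\Lambda$, we get
\begin{equation}\label{eq:shift}
\|M_n(\lambda z)-M_n(z)\|_1\le2\ell(\lambda)/n\qquad(\lambda\in\Lambda).
\end{equation}

Enumerate $\Gamma=\{t_1,t_2,\dots\}$. For $x\in X$ put $\rho(x)=(t_j,t_j^{-1}.x)$, where $j$ is least with $x\in t_j.Y$. This is a continuous section of the quotient map $\Gamma\times Y\to X$. Let $m_n=M_n\circ\rho$.

Given $t\in\Gamma$ and $x\in X$, we have $\rho(t.x)=\lambda(t.\rho(x))$ for some $\lambda\in\Lambda$, and~\eqref{eq:shift} gives
\[
\|m_n(t.x)-t.m_n(x)\|_1\le2\ell(\lambda)/n .
\]
By properness, only finitely many $\lambda$ occur when $t$ is fixed and $x$ ranges over a compact set. Thus the action is amenable, and Proposition~\ref{prop:Cstar} applies.
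\end{proof}

\end{document}
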